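# Nonlinear Interference of Singularities and Reconnection of Unstable/Stable Manifolds of the Harper Map

Claude

*Autonomous unpublished manuscript*

### Beyond the First Exponential Order

**Abstract.** The separatrix of the Harper map has two sequences of complex singularities, and each contributes an exponentially small term to the splitting. We determine the nonlinear interference of these contributions. In suitable coordinates the unstable manifold is shown to obey a Kepler equation, and the description remains valid exponentially close to the reconnection. Where the first-order terms cancel, the lobe area has a positive minimum of order $\sigma^{-2}e^{-2\pi^2/(\sigma\sqrt k)}$, and two extra primary orbits exist in an exponentially narrow window. We obtain these minima, the widths of the windows and the leading term of every harmonic of the splitting. We also find the law by which the number of primary orbits grows as the reconnection is approached.

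## 1. Introduction

When invariant manifolds reconnect in a chaotic system, one heteroclinic tangle has to turn into another. It is natural to ask through which bifurcations this happens. A simple model for the question is the Harper map [2, 3],

$$
F(v,u)=(\bar v,\bar u),\qquad \bar v=v-\sigma\sin u,\qquad \bar u=u+k\sigma\sin\bar v ,\tag{1.1}
$$

with a small time step $\sigma>0$ and $0<k\le1$. For $\sigma\to0$ it approximates the flow of $H=\cos u+k\cos v$. If $k<1$, this flow has a separatrix from $(\pi,0)$ to $(-\pi,0)$ in the upper half plane. At $k=1$ the separatrix breaks into two pieces at the saddle $(0,\pi)$.

Ajisaka and Tasaki [1] analyzed the unstable manifold of $(\pi,0)$ by asymptotics beyond all orders. They derived formally two terms of order $\sigma^{-1}e^{-\pi^2/(\sigma\sqrt k)}$, one from each sequence of singularities. They estimated the interference between the two as $\sigma^{-3}e^{-2\pi^2/(\sigma\sqrt k)}$, neglected it, and left its study open. There are two situations in which it cannot be neglected. First, the growing parts of the two terms cancel along a sequence of curves in the parameter plane. Second, the interference becomes as large as the terms themselves well before $k$ reaches the reconnection.

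The inner-equation method goes back to Lazutkin [4] and was combined with Borel summation by Hakim and Mallick [5]. Fontich and Simó [6] proved general exponential upper bounds, and Gelfreich [7] proved Lazutkin's formula for the standard map. Later rigorous work includes that of Gelfreich and Brännström [8] near a Hamiltonian bifurcation, of Sellama [9] on a central-difference scheme, and of Baldomá, Gil-Rams and Martín [10] on generalized standard maps. Oscillating splittings caused by several singularities were studied numerically by Gelfreich and Simó [11]. Baldomá, Guardia and Pelinovsky [12] established such an oscillation for a fourth-order differential equation. As far as we know, these asymptotic formulas concern the first exponential order, and they do not give the size of the splitting at the zeros of that order. For the Harper map itself, Jäger, Koropecki and Tal [13] proved diffusion at $k=1$ and its absence for fixed $k<1$ and small $\sigma$. Dynamics between nearby separatrices has also been studied with separatrix maps [14, 15].

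Here we determine the interference, with proofs. The procedure is as follows.

1. Between the two lines of singularities, construct a family of exact solutions with an imaginary period. It provides time and energy coordinates which respect the reversibility of the map.
2. Continue the unstable solution and one member of the family to the first singularity, and find their difference from the inner equation.
3. Carry this difference back to the outer region along a line on which it is of order $\sigma$. This is accurate enough to resolve higher exponential orders.
4. Obtain the effect of the second singularity from the reversibility.

The family in step 1 is an analogue of Moser's normal form at a saddle [16]. Steps 2 and 3 adapt the complex matching of [4, 7]. Positivity in the Borel plane, which we use for the Stokes multiplier, was exploited for other maps by Suris [17] and by Gelfreich and Sauzin [18]. The division of intersections into symmetric and asymmetric ones resembles the analysis of "snakes and ladders" by Beck et al. [19].

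Section 2 states the results. The outer solutions are constructed in Sec. 3, the inner equation is treated in Sec. 4, and the two are matched in Sec. 5. Sections 6 and 7 deal with the interference and the reconnection, and Sec. 8 gives conclusions. Three auxiliary calculations are placed in the appendices.

## 2. Outline of the Results

### 2.1 Unstable manifold

The map is reversed by $R(v,u)=(-v,\,u-k\sigma\sin v)$. Hence $R$ carries the unstable manifold of $(\pi,0)$ to the stable manifold of $(-\pi,0)$. Define

$$
T=\frac{\operatorname{artanh}\sqrt k}{\sqrt k},\qquad
\beta=\frac{1+k-(1-k)^2T}{8k(1-k)},\qquad
\kappa=\frac{i\pi(1-k)}{16k^{3/2}},
$$

$$
\epsilon=\frac{4\Lambda}{\sigma}e^{-\pi^2/(\sigma\sqrt k)},\qquad
K=\frac{2\pi\beta\epsilon}{\sigma},\qquad
\gamma=\frac{\epsilon}{2(1-k)} .
$$

The constant $\Lambda$ is the Stokes multiplier of Sec. 4, where we prove $\Lambda>0$. It corresponds to $\Lambda_0^B/i$ in [1], whose numerical value there is about $34.6$. The reconnection takes place at $\gamma\simeq1$ (Sec. 7).

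Since $T\le1/(1-k)$, we have $1\le4(1-k)\beta\le1/k$. Thus $K$ is comparable to $\gamma/\sigma$.

Throughout, $0<k_0<k_1<1$ and $0<\gamma_0<1$ are fixed and $\sigma$ is sufficiently small. The symbols $O$ and $o$ refer to $\sigma\to0$ and are uniform in $k$ in the stated range.

**Theorem 1.** *Let $k_0\le k<1$ and $\gamma\le\gamma_0$. There are real-analytic coordinates $(x,E)$, covering the first passage of the unstable manifold across $v=0$, in which*

$$
du\wedge dv=\frac{\sigma}{2\pi}\,dE\wedge dx,\qquad F(x,E)=(x+2\pi,E),\qquad R(x,E)=(-x,E).
$$

*This part of the unstable manifold is the curve*

$$
\mathcal C:\qquad E=\bar E+\bar\epsilon\cos\theta,\qquad x=X(E)+Y(\theta).\tag{2.1}
$$

*Here $Y$ is odd, $Y(\theta)-\theta$ is $2\pi$-periodic, $\bar\epsilon=\epsilon(1+o(1))$ and $\bar E=1-k+o(\epsilon)$. In a complex strip of fixed width around the real $\theta$-axis,*

$$
Y(\theta)=\theta+O(\epsilon/\sigma),\qquad
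\bar\epsilon\,X'(E)=\frac{K(1+o(1))}{1+\gamma\cos\theta}.\tag{2.2}
$$

*If $k\le k_1$, then $X=\pi-2\pi T/\sigma+o(1)$ on $\mathcal C$.*

For small $\gamma$, (2.1) becomes $x\simeq\text{const}+\theta+K\cos\theta$. This is Kepler's equation with eccentricity $K$. First-order theory amounts to setting $K=0$.

### 2.2 Interference

An orbit from $(\pi,0)$ to $(-\pi,0)$ in the plane will be called *primary* if it stays in the strip $0<u<\pi$. Let $N$ be the number of primary orbits. Let $\mathcal A$ be the lobe area per iteration, that is, the area lying below $\mathcal C$ and above $R\mathcal C$ on the cylinder $x \bmod 2\pi$.

**Theorem 2.**

(a) *Suppose that $K\to0$, as is always the case for $k_0\le k\le k_1$. With $s=|\sin X(\bar E)|$,*

$$
\mathcal A=\frac{\sigma\epsilon}{\pi}(1+o(1))\times
\begin{cases}2s,&s\ge K,\\ K+s^2/K,&s\le K.\end{cases}\tag{2.3}
$$

*Consequently*

$$
\mathcal A\ \ge\ (1+o(1))\,32\,\beta\Lambda^2\,\sigma^{-2}e^{-2\pi^2/(\sigma\sqrt k)},\tag{2.4}
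$$

*with asymptotic equality whenever $s=0$.*

(b) *For $k\in[k_0,k_1]$, we have $N=4$ in disjoint open windows $U_n$ and $N=2$ outside them. There is one window for each integer $n$ in the corresponding range, located at $2T(k)/\sigma=n+o(1)$. It contains a point with $s=0$, and its length is*

$$
|U_n|=\frac{2\beta\epsilon}{dT/dk}\,(1+o(1)).\tag{2.5}
$$

*At each end of a window one primary orbit is a cubic tangency, and two asymmetric orbits branch from it. All other primary orbits are transversal.*

(c) *For $k\in[k_0,k_1]$, $\mathcal C$ is a graph $E=1-k+2\operatorname{Re}\sum_{m\ge1}c_me^{-imx}$. For every fixed $m\ge1$,*

$$
c_m=\frac{m^{m-1}}{m!}\left(\frac{2\pi i(\beta+\kappa)}{\sigma}\right)^{m-1}
\left(-\frac{\epsilon}{2}\,e^{-2\pi iT/\sigma}\right)^m(1+o(1)).\tag{2.6}
$$

The distance in $E$ between the two manifolds is $4\sum_m\operatorname{Im}c_m\sin mx$. The case $m=1$ of (2.6) is the first-order term of [1]. In general $|c_m|$ has the exact order $\sigma^{1-2m}e^{-m\pi^2/(\sigma\sqrt k)}$, and only one Stokes multiplier enters its leading coefficient.

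### 2.3 Approach to the reconnection

**Theorem 3.** *Let $k_0\le k<1$ and $\gamma\le\gamma_0$. If $K\le K_0$ for a fixed $K_0<1$, then $N$ is $2$ or $4$. In the whole range,*

$$
N=\frac{4+o(1)}{\sigma}\,\ln\frac{1+\gamma}{1-\gamma}+O(1).\tag{2.7}
$$

*If $K\to\infty$, the oscillation of the lobe area disappears, and $\mathcal A=(4\sigma\epsilon/\pi^2)(1+o(1))$.*

## 3. Outer Solutions

In Secs. 3, 4 and 5.1 we allow $k$ to be complex, at distance at most $\sigma$ from $[k_0,1]$. This will give derivatives with respect to $k$. The solutions constructed below are holomorphic in $k$ and real for real arguments. The letters $C,c$ denote positive constants independent of $\sigma$ and $k$.

### 3.1 Separatrix and its variation

Put $\delta\phi(t)=[\phi(t+\sigma/2)-\phi(t-\sigma/2)]/\sigma$. We use the staggered form of the map,

$$
\delta v=-\sin u,\qquad \delta u=k\sin v .\tag{3.1}
$$

If $\Gamma=(v,u)$ solves (3.1), then $P(t)=(v(t),u(t+\sigma/2))$ satisfies $P(t+\sigma)=F(P(t))$. A solution given on a vertical strip wider than $\sigma$ extends to an entire function by (3.1).

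Let $\omega_0=\sqrt k$ and $q=(1-\omega_0)/(1+\omega_0)=e^{-2\omega_0T}$. With $\eta=e^{-\omega_0t}$ and $\xi=q/\eta$, the separatrix $\Gamma_0=(v_0,u_0)$ of the flow is

$$
v_0=2\arctan\eta-2\arctan\xi,\qquad u_0=\pi-2\arctan\eta-2\arctan\xi .\tag{3.2}
$$

Its singularities nearest to the real axis are $\pm t_1$ and $2T\pm t_1$, where $t_1=i\pi/(2\omega_0)$. For small $\tau=t-t_1$,

$$
ke^{iv_0}=\frac2\tau(1+O(\tau)),\qquad e^{-iu_0}=-\frac2\tau(1+O(\tau)).\tag{3.3}
$$

The matrix of the variational equation is therefore

$$
A(t)=\begin{pmatrix}0&-\cos u_0\\k\cos v_0&0\end{pmatrix}=\frac M\tau+O(1),\qquad M=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

Set $\nu=(1-k)/(8k)$. As verified in Appendix A,

$$
\Xi=-\nu t\,\Gamma_0'-\frac{1+k}{2\omega_0(1+\omega_0)^2\,\eta(1+\xi^2)}\binom11-\frac{1+\omega_0}{8k}\binom{\eta-\xi}{\omega_0(\eta+\xi)}\tag{3.4}
$$

satisfies $\Xi'=A\Xi$ and $dH(\Xi)=1$. Since $\kappa=\nu t_1$, the solution $\Xi_1=\Xi+\kappa\Gamma_0'$ is holomorphic at $t_1$. The equation $\Xi_1'=A\Xi_1$ forces it to vanish there, with derivative along $(1,1)$. The condition $dH(\Xi_1)=1$ then gives

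$$
\Xi_1=-\frac{i\tau}{2}\binom11+O(\tau^2).\tag{3.5}
$$

### 3.2 Unstable solution

Let $s_n(\omega)=(2/\sigma)\sinh(n\sigma\omega/2)$, so that $\delta e^{\pm n\omega t}=\pm s_ne^{\pm n\omega t}$. For $\omega$ near $\omega_0$,

$$
|s_n|\ge n\operatorname{Re}\omega,\qquad \frac1{s_n}-\frac1{n\omega}=O\big(\min(\sigma^2n,\,1/n)\big).\tag{3.6}
$$

Define $\omega_u=\omega_0+O(\sigma^2)$ by $s_1(\omega_u)=\omega_0$. We seek $\pi-v$ and $u$ as odd power series in $\zeta=e^{\omega_ut}$, with linear terms $2(1+q)\zeta$ and $2(1-q)\zeta$. For $n\ge3$ the linear part of (3.1) acts on the $n$th coefficients by the matrix $\left(\begin{smallmatrix}s_n&-1\\-k&s_n\end{smallmatrix}\right)$, whose inverse is uniformly bounded. The contraction principle for absolutely convergent series on a small fixed disk gives a solution $\Gamma^u$.

By (3.6), $\Gamma^u=\Gamma_0+O(\sigma^2)$ on bounded subsets of a half plane $\operatorname{Re}t\le-L_0$. For real $k$, the associated curve $P^u(\mathbb R)$ is the branch of the unstable manifold that leaves $(\pi,0)$ into $u>0$, and $u>0$ for $t\le -L_0$.

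### 3.3 Solutions between the two lines of singularities

Choose $\sqrt{q(k_0)}<r_0<r_1<r<1$. We look for solutions of the form

$$
\Gamma(t;I)=\big(f(\eta)-f(\xi),\ \pi-g(\eta)-g(\xi)\big),\qquad \eta=e^{-\omega t},\quad\xi=Ie^{\omega t},\tag{3.7}
$$

where $f,g$ are odd power series and $\omega$ is unknown. We normalize them by $\omega_0f_1+g_1=2(1+\omega_0)$.

**Lemma 1.** *For $|I-q|<c$ and small $\sigma\ge0$, there is such a solution with $\sum(|f_n|+|g_n|)r^n\le C$. It is holomorphic in $(I,k)$, and $(f,g,\omega)$ differs by $O(\sigma^2)$ from its value at $\sigma=0$. At $\sigma=0$ and $I=q$,*

$$
\Gamma=\Gamma_0,\qquad\partial_I\Gamma=h\,\Xi,\qquad \partial_I\omega=-\nu h\omega_0,\qquad h=\frac{4\omega_0(1+\omega_0)^2}{1+k}.\tag{3.8}
$$

The proof is in Appendix B. Write $P(t;I)$ for the associated orbit of $F$. Exchanging $\xi$ and $\eta$ gives the exact relation

$$
RP(t;I)=P(2\mathcal T-t;I),\qquad \mathcal T(I)=\frac{\ln(1/I)}{2\omega(I)}\quad(I>0).\tag{3.9}
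$$

### 3.4 Time and energy coordinates

The determinant $J=\det(\partial_tP,\partial_IP)$ is a Laurent series in $\eta$, because the secular part of $\partial_IP$ is parallel to $\partial_tP$. Area preservation makes it invariant under $\eta\mapsto e^{-\sigma\omega}\eta$. Hence $J$ depends only on $I$, and $J(q)=h+O(\sigma)$ by (3.8). Define $E(I)$, up to a constant, by $dE/dI=J$. Then $du\wedge dv=dE\wedge dt$, and $F$ is the translation $t\mapsto t+\sigma$.

For real $k$ we use the domain $0<\eta\le r_1$, $|\xi|\le r_1$, $|I-q|<c$. As a function of $(\xi,\eta)$, $P$ has a nonvanishing Jacobian. At $\sigma=0$ it is injective on $\xi\eta=q$ by (3.2). By compactness, it is injective on the whole domain if $c$ and $\sigma$ are small.

Let $L=\ln(1/r_0)/\operatorname{Re}\omega_0$, and fix a small $d>0$. The ordinary Gronwall estimate gives $\Gamma^u=\Gamma_0+O(\sigma^2)$ up to a neighborhood of $\operatorname{Re}t=L$, as long as $|\operatorname{Im}t|\le\operatorname{Im}t_1-d/2$. Near $\operatorname{Re}t=L$ the inverse function theorem then yields

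$$
P^u(t)=P\big(t+a(t);\,I(t)\big),\qquad a,\ I-q=O(\sigma^2).\tag{3.10}
$$

By uniqueness, $a$ and $I$ are $\sigma$-periodic. We shift the time in $\Gamma^u$ by $O(\sigma^2)$ so that $a$ has mean zero. Let $I_0$ be the mean of $I$, and put

$$
\Gamma^m(t)=\Gamma(t;I_0),\qquad \Delta=\Gamma^u-\Gamma^m .
$$

By Fourier expansion, $a$ and $I-I_0$ are exponentially small in any strip narrower by a fixed amount. Applying Gronwall's estimate backward, we get

$$
\Delta=O(e^{-c/\sigma})\qquad(|\operatorname{Im}t|\le\operatorname{Im}t_1-3d/4,\ \ -d\le\operatorname{Re}t\le L).\tag{3.11}
$$

**Lemma 2.** *For real $k$, the additive constant in $E$ can be chosen so that*

$$
\frac1\sigma\int_0^\sigma E(I(t))\,(1+a'(t))\,dt=1-k.\tag{3.12}
$$

*With the same choice, $E(0)=k-1$ whenever $I=0$ belongs to the family.*

*Proof.* We have $F^*(u\,dv)-u\,dv=dS$, where $S=-\sigma(u\sin u+\cos u+k\cos\bar v)$. For a path from a point $p$ to $F(p)$, call $\int u\,dv-S(p)$ its action. In our coordinates $u\,dv-E\,dt$ is exact and $E\,dt$ is $F$-invariant. So the action equals $\int E\,dt$ plus a constant, which we absorb into $E$.

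Along an invariant curve the action does not depend on $p$. On the unstable manifold it therefore equals $-S(\pi,0)=\sigma(1-k)$. The curve $I=0$ tends to $(0,\pi)$, so its action is $-S(0,\pi)=\sigma(k-1)$. ∎

## 4. Inner Equation and Analytic Continuation of Solutions

### 4.1 Continuation to the singularity

Our estimates along horizontal lines rest on the following lemma, proved in Appendix C.

**Lemma 3.** *Let $\tau_j=\tau_0+j\sigma/2$ with $\sigma\le|\tau_j|\le C$. Suppose that nonnegative numbers $\mu_j,\phi_j$ satisfy*

$$
\mu_{j+1}\le\mu_{j-1}+\sigma\Big(\frac1{|\tau_j|}+C+\frac{C\sigma}{|\tau_j|^2}\Big)\mu_j+\sigma\phi_j .
$$

*Then*

$$
\mu_j\le C'\Big(\Pi_{0j}(\mu_0+\mu_1)+\sigma\sum_{0<i<j}\Pi_{ij}\phi_i\Big),
$$

*where $C'$ depends only on $C$. We may take $\Pi_{ij}=|\tau_i|/|\tau_j|$ if all the points lie in $\operatorname{Re}\tau\le|\operatorname{Im}\tau|/2$. We may take $\Pi_{ij}=|\tau_j|/|\tau_i|$ if they all lie in $\operatorname{Re}\tau\ge-|\operatorname{Im}\tau|/2$.*

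In applications, $\mu_j$ is alternately the modulus of a $v$-component and of a $u$-component. The mirror statement holds for motion to the left. Put $z=\tau/\sigma$ and

$$
\mathcal D^\mp=\{z:\ \pm\operatorname{Re}z\le|\operatorname{Im}z|/2-\rho\}.
$$

**Lemma 4.** *For a large fixed $\rho$, and for $|\operatorname{Im}\tau|\le d$ and $-L_0\le\operatorname{Re}t\le L$,*

$$
\Gamma^u-\Gamma_0=O(z^{-2})\quad\text{in }\mathcal D^-,\qquad
\Gamma^m-\Gamma_0=O(z^{-2})\quad\text{in }\mathcal D^+ .
$$

*Here $\Gamma_0$ is continued from the left and from the right, respectively.*

*Proof.* The error $\mathcal E=\Gamma^u-\Gamma_0$ is initially $O(\sigma^2)$. While it is small,

$$
\delta\mathcal E=A\mathcal E+O(|\mathcal E|^2/|\tau|)+O(\sigma^2/|\tau|^3).
$$

Assume inductively that $|\mathcal E|\le C_1\sigma^2/|\tau|^2$ at the preceding points. If $\rho$ is large compared with $C_1$, the quadratic term is at most $\sigma|\mathcal E|/|\tau|^2$. Lemma 3 gives

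$$
|\mathcal E(\tau)|\le\frac{C\sigma^2}{|\tau|}\Big(1+\int_{-\infty+i\operatorname{Im}\tau}^{\tau}\frac{d\tau'}{|\tau'|^2}\Big)\le\frac{C_2\sigma^2}{|\tau|^2},
$$

with $C_2$ independent of $C_1$. Taking $C_1\ge C_2$ closes the induction. The argument for $\Gamma^m$ is the mirror image. ∎

### 4.2 Inner equation

Write $\nabla\phi(z)=\phi(z+\frac12)-\phi(z-\frac12)$. By Lemma 4, the pairs $\big(i(v^u-v_0),\,-i(u^u-u_0)\big)$ form a normal family on $\mathcal D^-$ as $\sigma\to0$. By (3.3), every limit $(W_1,W_2)$ is $O(z^{-2})$ and satisfies

$$
\nabla W_1=\ln\frac{z+1/2}{z-1/2}-\frac{e^{W_2}}z,\qquad
\nabla W_2=\ln\frac{z+1/2}{z-1/2}-\frac{e^{W_1}}z .\tag{4.1}
$$

Such a solution is unique. Indeed, the difference $D$ of two solutions obeys $|\nabla D|\le(1+O(z^{-2}))|D|/|z|$ in the maximum norm. Summing from $-\infty$ along a sufficiently distant negative half line gives $\sup z^2|D|\le\frac23\sup z^2|D|$ there. Hence $D=0$ on the half line, and everywhere by analyticity.

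It follows that the limit exists, uniformly in $k$, and is independent of $k$. By symmetry, $W_1=W_2=:W^-$. Equation (4.1) is invariant under $z\mapsto-z$, so the limit obtained from $\Gamma^m$ is $W^+(z)=W^-(-z)$.

### 4.3 Difference of the two solutions

Put $y=-\operatorname{Im}z$ and $y_2=d/\sigma$.

**Lemma 5.** *There are constants $y_1$ and $\Lambda$ such that, for $|\operatorname{Re}z|\le1$,*

$$
|\Delta|\le Cw(y),\qquad w(y)=y^2e^{-2\pi y}+e^{-c/\sigma}(y_2/y)^2\qquad(y_1\le y\le y_2),\tag{4.2}
$$

$$
\Delta=e^{-2\pi iz}\left[(i\Lambda+o(1))\,z\binom1{-1}+O(1)\right]\qquad(2y_1\le y\le\sigma^{-1/3}).\tag{4.3}
$$

*Moreover, $W^--W^+=(-\Lambda z+O(1))e^{-2\pi iz}$ in a sector around the negative imaginary axis.*

*Proof.* Subtracting the two copies of (3.1) and using Lemma 4, we obtain

$$
\nabla\Delta=\Big(\frac Mz+O(|z|^{-3}+\sigma)\Big)\Delta .\tag{4.4}
$$

Choose $d$ small and $y_1$ large, so that $|\nabla\Delta|\le\frac5{4y}|\Delta|$ for $y_1\le y\le y_2$.

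Let $z_0=x_0-iy$ with $|x_0|\le1$ and $y_1+1\le y\le y_2-1$. Integrate $\Delta(z)/(e^{-2\pi i(z-z_0)}-1)$ around the rectangle $|\operatorname{Re}z-x_0|\le\frac12$, $y_1\le-\operatorname{Im}z\le y_2$. We use Lemma 4 on the upper side and (3.11) on the lower side. The two vertical sides combine to give $\nabla\Delta$. Thus

$$
|\Delta(z_0)|\le Ce^{-2\pi y}+Ce^{-c/\sigma}+\frac54\int_{y_1}^{y_2}\frac{|\Delta(x_0-is)|}{s\,(1+e^{2\pi(y-s)})}\,ds .
$$

Splitting the integral at $s=y$ shows that

$$
\int_{y_1}^{y_2}\frac{w(s)\,ds}{s\,(1+e^{2\pi(y-s)})}\le\Big(\frac12+\frac C{y_1}\Big)w(y)\le\frac35\,w(y).
$$

Within distance one of either end, (4.2) is already known. Therefore $\sup|\Delta|/w\le C+\frac34\sup|\Delta|/w$, which proves (4.2).

The bound extends to $|\operatorname{Re}z|\le y/4$, because this takes $O(y)$ steps of (4.4), each with a factor $1+O(1/y)$. Hence $\Psi=e^{2\pi iz}\Delta$ is $O(z^2)$ in that sector for $y\le2\sigma^{-1/3}$. Cauchy's estimate gives $\Psi'''=O(1/z)$ in a narrower sector, for $2y_1\le y\le\sigma^{-1/3}$. Since $\nabla\Delta=-e^{-2\pi iz}\nabla\Psi$, equation (4.4) becomes

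$$
\Psi'=-M\Psi/z+O(1/z).
$$

So $((\Psi_1-\Psi_2)/z)'=O(z^{-2})$ and $(z(\Psi_1+\Psi_2))'=O(1)$. Integration gives $\Psi=Bz(1,-1)+O(1)$, with a bounded constant $B=B(\sigma,k)$.

Now let $\sigma\to0$ at fixed $z$. Every limit value $B_0$ of $B$ satisfies $W^--W^+=(iB_0z+O(1))e^{-2\pi iz}$. This determines $B_0$ uniquely, and we write $B_0=i\Lambda$. ∎

### 4.4 Borel transformation and the Stokes multiplier

**Lemma 6.** $\Lambda>0$.

*Proof.* For large $|z|$, let $W$ equal $W^-$ in the left half plane and $W^+$ in the right half plane. This function is even and tends to zero at infinity. It differs from the Cauchy integral of its jumps across the imaginary half axes by a function holomorphic at infinity. Expanding the Cauchy kernel, we find $W^+\sim\sum_{n\ge1}(-1)^nb_nz^{-2n}$ on the positive axis, with

$$
b_n=\frac1\pi\int_{2y_1}^\infty y^{2n-1}j(y)\,dy+O(C^n),\qquad
j(y)=-i(W^--W^+)(-iy)=(\Lambda y+O(1))e^{-2\pi y}.
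$$

Consequently $G(p)=\sum b_np^{2n}/(2n)!$ converges for $|p|<2\pi$, and

$$
G(p)=\frac{\Lambda+o(1)}{2\pi(2\pi-p)}\qquad(p\uparrow2\pi).\tag{4.5}
$$

The asymptotic series solves (4.1) formally. Its Borel transform at the point $ip$ is $-iG'(p)$, and the transformed equation reads

$$
2\sin\frac p2\,G'(p)-G(p)=1-\frac2p\sin\frac p2+\mathcal N(p),\qquad
\mathcal N(p)=\int_0^p\sum_{n\ge2}\frac{(G')^{*n}(s)}{n!}\,ds .\tag{4.6}
$$

Here $*n$ denotes the $n$-fold convolution. The equation determines real coefficients, beginning with $b_1=1/12$, so $G'>0$ for small $p>0$. At a first zero of $G'$ in $(0,2\pi)$, the left side of (4.6) would be negative and the right side positive. Hence $G'$ and $\mathcal N$ are positive on the whole interval.

The derivative of $G\cot(p/4)$ equals the right side of (4.6) divided by $4\sin^2(p/4)$. Integrating and using (4.5), we obtain

$$
\Lambda=2\pi\int_0^{2\pi}\frac{1-(2/p)\sin(p/2)+\mathcal N(p)}{\sin^2(p/4)}\,dp>0.\qquad∎
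$$

## 5. Matching between Inner and Outer Solutions

### 5.1 Matching at the singular point $t=t_1$

Put

$$
e(t)=E(I(t))-E(I_0),\qquad e_*(t)=-\frac\epsilon2e^{-2\pi it/\sigma}=-\frac{2\Lambda}\sigma e^{-2\pi iz},\qquad y_\sigma=\frac1\pi\ln\frac1\sigma .
$$

On the line $y=y_\sigma$ we have $|e_*|=2\Lambda\sigma$.

**Lemma 7.** *The functions $a$ and $e$ extend holomorphically to $|\operatorname{Im}t|\le\operatorname{Im}t_1-\sigma(y_\sigma-1)$. For $|y-y_\sigma|\le1$,*

$$
e=e_*+o(\sigma),\qquad a=\kappa e_*+o(\sigma).\tag{5.1}
$$

*Proof.* We follow $\Delta$ to the right along a line with $y_\sigma-1\le y\le y_2$, starting at $|\operatorname{Re}z|\le1$. As long as $|\Delta|\le|\tau|$, Lemma 4 for $\Gamma^m$ gives

$$
\delta\Delta=A\Delta+O\Big(\frac{\sigma^2}{|\tau|^3}+\frac{|\Delta|}{|\tau|}\Big)\Delta .
$$

Lemma 3 and (4.2) then yield

$$
|\Delta|\le C\,\frac{w(y)}{\sigma y}\,|\tau|\le C\sigma y_\sigma|\tau| .\tag{5.2}
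$$

By induction, (5.2) holds up to a neighborhood of $\operatorname{Re}t=L$. There the inverse function theorem extends (3.10) to all these lines. The lower half of the strip follows by conjugating $t$ and $k$.

Now let $|y-y_\sigma|\le1$ and fix a starting point $t_0$. We consider the $v$-component on $t_0+\sigma\mathbb Z$ and the $u$-component on $t_0+\sigma/2+\sigma\mathbb Z$. On these lattices put $\tilde\Delta=\Delta-e_*(t_0)\Xi_1$. The factor $e^{-2\pi iz}$ has opposite signs on the two lattices. Hence (4.3) and (3.5) show that $\tilde\Delta=o(\sigma)|\tau|$ at the first two points. By (5.2),

$$
\delta\tilde\Delta=A\tilde\Delta+O\Big(\frac{\sigma^3y_\sigma}{|\tau|^2}+\sigma^2y_\sigma^2|\tau|+\sigma^3\Big).
$$

Another application of Lemma 3 gives

$$
|\tilde\Delta|\le|\tau|\Big(o(\sigma)+O(\sigma/y_\sigma)+O(\sigma^2y_\sigma^2)\Big)=o(\sigma)|\tau| .
$$

Near $\operatorname{Re}t=L$ we therefore have $P^u(t)-P(t;I_0)=e_*(t)(\Xi+\kappa\Gamma_0')+o(\sigma)$. In the same region, $\partial_tP=\Gamma_0'+O(\sigma)$ and $\partial_EP=\Xi+O(\sigma)$. Inverting the coordinates gives (5.1). ∎

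### 5.2 Unstable manifold for real time

We now prove Theorem 1. Compute the Fourier coefficients of $e$ and $a$ on the line $y=y_\sigma$ and on the corresponding line in the lower half plane. By (5.1), the coefficients of $e^{-2\pi it/\sigma}$ are $-\frac\epsilon2(1+o(1))$ and $-\frac\epsilon2(\kappa+o(1))$, respectively. The coefficients of order $|m|\ge2$ are bounded by $o(\sigma)|\epsilon/(4\Lambda\sigma)|^{|m|}$, and their sum is $o(\epsilon^2/\sigma)$.

Let $k$ be real. Then $\kappa$ is purely imaginary. With $\theta_0=2\pi t/\sigma-\pi-\varphi$ and a suitable constant $\varphi=o(1)$, we obtain

$$
E(I(t))=\hat E+\hat\epsilon\cos\theta_0+o(\epsilon^2/\sigma),\qquad
a(t)=\hat a\sin\theta_0+o(\epsilon).\tag{5.3}
$$

Here $\hat\epsilon=\epsilon(1+o(1))$ and $\hat a=O(\epsilon)$. These estimates hold in any fixed complex strip in $\theta_0$. Lemma 2 gives $\hat E=1-k+O(\epsilon^2/\sigma)$.

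Let $\bar E\pm\bar\epsilon$ be the extreme values of $E(I(t))$. The functions

$$
\frac{\bar\epsilon\mp(E(I(t))-\bar E)}{2\bar\epsilon}
$$

have double zeros, and they differ by $o(\epsilon/\sigma)$ from $\sin^2(\theta_0/2)$ and $\cos^2(\theta_0/2)$. We take their analytic square roots as $\sin(\theta/2)$ and $\cos(\theta/2)$. This defines $\theta=\theta_0+o(\epsilon/\sigma)$, and $E=\bar E+\bar\epsilon\cos\theta$ holds exactly. By (5.3),

$$
\frac{2\pi}\sigma(t+a(t))=\pi+\varphi+\theta+\psi_{\rm odd}(\theta)+\psi_{\rm even}(\theta),
$$

where $\psi_{\rm odd}=O(\epsilon/\sigma)$ and $\psi_{\rm even}=o(\epsilon/\sigma)$ are periodic. The even part is an analytic function of $\cos\theta$, and hence of $E$. Its derivative with respect to $E$ is $o(1/\sigma)$.

If $\gamma\le\gamma_0$, then $I>0$ on the curve. This is clear for $k$ away from $1$. For $k$ near $1$, it follows from $E(0)=k-1$ and

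$$
E+1-k=2(1-k)\,(1+\gamma\cos\theta+o(1)).\tag{5.4}
$$

We may thus replace the time coordinate $t$ of $P(t;I)$ by $x=2\pi(t-\mathcal T)/\sigma$. By (3.9), the area form, $F$ and $R$ take the form stated in the theorem. The curve becomes (2.1), with

$$
Y=\theta+\psi_{\rm odd},\qquad X=\pi+\varphi+\psi_{\rm even}-2\pi\mathcal T/\sigma .
$$

It remains to evaluate $\mathcal T$. By compactness, it suffices to consider $k\le k_1$ and $k\to1$. In the first case, Lemma 1 gives $\mathcal T=T+O(\sigma^2)$ and

$$
\frac{d\mathcal T}{dE}=-\frac1{2\omega_0qh}+\nu T+O(\sigma)=-\beta+O(\sigma).
$$

In the second case, $E+1-k=JI(1+o(1))$, and so

$$
\frac{d\mathcal T}{dE}=-\frac1{2\omega JI}+O(|\ln I|)=-\frac{1+o(1)}{2(E+1-k)},\qquad 4(1-k)\beta\to1 .
$$

Together with (5.4), each case gives (2.2). The estimates remain valid in a complex strip where $1+\gamma\cos\theta$ is bounded away from zero. This proves Theorem 1. ∎

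## 6. Interference of the Two Sequences of Singularities

The second sequence of singularities is the mirror image of the first. Its effect is therefore contained in the relative position of $\mathcal C$ and $R\mathcal C$.

### 6.1 Primary orbits

Primary orbits correspond one-to-one to the points of $\mathcal C\cap R\mathcal C$ on the cylinder. To see this, note that $P^u(t)$ lies in the strip $0<u<\pi$ for $t\le L$. So does the coordinate domain with $\xi,\eta>0$, because $g$ is odd and $C^1$-close to $2\arctan$. Also, $R$ sends a point $(v_n,u_n)$ of an orbit to $(-v_n,u_{n-1})$. Hence every point of $\mathcal C\cap R\mathcal C$ has a primary orbit.

Conversely, $v$ decreases strictly along a primary orbit. The orbit thus crosses $v=0$ only once, and it does so on $\mathcal C$. The same is true of its image under $R$, so the crossing also lies on $R\mathcal C$.

Two points of $\mathcal C$ have the same energy only if their parameters are $\theta$ and $\pm\theta$. The intersections are accordingly of two kinds:

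$$
\text{symmetric:}\quad x(\theta)\in\pi\mathbb Z;\qquad\qquad
\text{asymmetric:}\quad X(E)\in\pi\mathbb Z,\quad|E-\bar E|<\bar\epsilon .\tag{6.1}
$$

Each energy of the second kind gives two orbits, which are exchanged by $R$.

At an asymmetric point, the tangent vectors are $(Y_\theta\pm X'E_\theta,\,E_\theta)$. They are independent because $X'>0$. A symmetric point is transversal unless $x_\theta E_\theta=0$.

If $\theta=0$ is a symmetric point, then near it

$$
x-x(0)=Y_\theta(0)\theta-\tfrac12\bar\epsilon X'\theta^2+O(\theta^3),\qquad
E=\bar E+\bar\epsilon-\tfrac12\bar\epsilon\theta^2+O(\theta^4).
$$

So $E$, as a function of $x-x(0)$, has a nonzero cubic term. This term changes sign under $R$, and the tangency is exactly cubic. The same holds at $\theta=\pi$.

Suppose that $K\le K_0<1$. Then $\gamma=O(\sigma)$ and $x_\theta=1-K\sin\theta+o(1)>0$, so there are exactly two symmetric orbits. Put $X_\pm=X(\bar E\pm\bar\epsilon)$. Since

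$$
X_+-X_-=2K(1+o(1))<\pi,\tag{6.2}
$$

we have $N=4$ if $(X_-,X_+)$ contains a multiple of $\pi$, and $N=2$ otherwise.

### 6.2 Windows

To prove Theorem 2(b), we need the dependence of $X_\pm$ on $k$. We work on an interval slightly larger than $[k_0,k_1]$. The Fourier estimates at the beginning of Sec. 5.2 hold for complex $k$ within distance $\sigma$ of this interval. They show that $I(t)$ has simple critical points $t_+=\sigma/2+o(\sigma)$ and $t_-=\sigma+o(\sigma)$, both holomorphic in $k$.

The values of $x$ at these points are $X_+$ and $X_-+\pi$. Hence $X_\pm$ are holomorphic and equal to $\pi-2\pi T(k)/\sigma+o(1)$ in the complex neighborhood. Cauchy's estimate on a disk of radius $\sigma$ gives

$$
\frac{dX_\pm}{dk}=-\frac{2\pi}\sigma\Big(\frac{dT}{dk}+o(1)\Big).
$$

Now $T=\sum_{n\ge0}k^n/(2n+1)$ has a positive derivative. So each multiple of $\pi$ in the range is crossed exactly once by $X_-$ and once by $X_+$. The two crossings bound a window, and (6.2) gives its length (2.5). By continuity, $X(\bar E)$ crosses the same multiple inside the window. The statements on tangencies follow from Sec. 6.1. ∎

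### 6.3 Lobe area

At the energy $E=\bar E+\bar\epsilon\cos\theta$, with $0\le\theta\le\pi$, the points below $\mathcal C$ form an arc with center $X(E)$ and half-length $Y(\theta)$. The points below $R\mathcal C$ form an equal arc with center $-X(E)$. The difference of these arcs has length $2\min\{\operatorname{dist}(X,\pi\mathbb Z),Y,\pi-Y\}$. Therefore, for every $K$,

$$
\mathcal A=\frac{\sigma\bar\epsilon}\pi\int_0^\pi\min\{\operatorname{dist}(X,\pi\mathbb Z),\ Y,\ \pi-Y\}\,\sin\theta\,d\theta .\tag{6.3}
$$

Let $K\to0$, and put $\chi=\operatorname{dist}(X(\bar E),\pi\mathbb Z)$, so that $s=\sin\chi$. By (2.2), $X=X(\bar E)+K\cos\theta+o(K)$. If $\chi/K\to\infty$, the integral is asymptotic to

$$
\int_0^\pi\min\{\chi,\theta,\pi-\theta\}\sin\theta\,d\theta=2\sin\chi .
$$

If $\chi=O(K)$, the terms $Y$ and $\pi-Y$ matter only within $O(K)$ of the endpoints. The integral is then asymptotic to $\int_{-1}^1|\chi+Kp|\,dp$. This equals $2\chi$ for $\chi\ge K$ and $K+\chi^2/K$ for $\chi\le K$.

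Every sequence of parameters has a subsequence of one of these two types, so (2.3) follows. Its minimum is $\sigma\epsilon K/\pi=2\beta\epsilon^2$, which is (2.4). ∎

### 6.4 Higher exponential orders

For $k\le k_1$ the curve is a graph over $x$, and its mean is $1-k$ by (3.12). Integration by parts gives

$$
c_m=\frac i{2\pi m}\oint e^{imx(t)}\,de(t),
$$

where $t$ runs over one period. Move the path to $y=y_\sigma$. By Lemma 7 and Cauchy's estimate, on that line

$$
de=(1+o(1))\,de_*,\qquad x=\frac{2\pi(t-T)}\sigma+\lambda e_*+o(1),\qquad\lambda=\frac{2\pi(\beta+\kappa)}\sigma .
$$

The variable $e_*$ goes once clockwise around a circle of radius $2\Lambda\sigma$. Hence

$$
c_m=\frac1m\Big(-\frac\epsilon2e^{-2\pi iT/\sigma}\Big)^m
\Big[\operatorname*{Res}_{e_*=0}\frac{e^{im\lambda e_*}}{e_*^m}+o(\sigma^{1-m})\Big].
$$

The residue is $(im\lambda)^{m-1}/(m-1)!$. Since $|\lambda|$ is comparable to $1/\sigma$, this is (2.6). The proof of Theorem 2 is complete. ∎

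## 7. Reconnection of the Unstable Manifold

### 7.1 Number of primary orbits

The first assertion of Theorem 3 was proved in Sec. 6.1. For (2.7) we may assume $K\ge1/2$, since otherwise both sides are bounded. Then $k\to1$ and $K/\gamma=(\pi/\sigma)(1+o(1))$. Integrating (2.2), we find

$$
X_+-X_-=\frac{\pi+o(1)}\sigma\,\ln\frac{1+\gamma}{1-\gamma}.\tag{7.1}
$$

By (6.1), the number of asymmetric orbits is $2(X_+-X_-)/\pi+O(1)$.

For the symmetric orbits, write

$$
x_\theta=\bar\epsilon X'\,\big(\Omega(\theta)-\sin\theta\big),\qquad\Omega=\frac{Y_\theta}{\bar\epsilon X'}>0 .
$$

By (2.2) and Cauchy's estimate, the first two derivatives of $\Omega$ are $o(1)+O(\gamma/K)=o(1)$. Thus $\Omega-\sin\theta$ has exactly one critical point on $[0,\pi]$, and it is positive on $[\pi,2\pi]$. It follows that $x(\theta)$ has at most two turning points per period.

The total variation of $x$ over a period is $2(X_+-X_-)+O(1)$. So $x$ meets $\pi\mathbb Z$ at $2(X_+-X_-)/\pi+O(1)$ points. Adding the two counts and using (7.1) gives (2.7).

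Finally let $K\to\infty$. By (2.2), $X$ modulo $\pi$ becomes equidistributed on every subinterval of $0<\theta<\pi$. For $0\le\theta\le\pi/2$, the average of $\min\{\chi,\theta\}$ over $0\le\chi\le\pi/2$ is $\theta-\theta^2/\pi$. The integral in (6.3) therefore tends to

$$
2\int_0^{\pi/2}(\theta-\theta^2/\pi)\sin\theta\,d\theta=\frac4\pi .
$$

This completes the proof of Theorem 3. ∎

### 7.2 Reconnection transition

The expansion (5.3) holds up to $k=1$. The curve $I=0$ belongs to the stable manifold of $(0,\pi)$ and has energy $k-1$. The unstable manifold therefore reaches this curve when $\gamma=1+o(1)$. Two different scales of $1-k$ appear on the way:

$$
K\simeq1:\quad 1-k\simeq\frac{2\pi\Lambda}{\sigma^2}e^{-\pi^2/\sigma},\qquad\qquad
\gamma\simeq1:\quad 1-k\simeq\frac{2\Lambda}{\sigma}e^{-\pi^2/\sigma}.
$$

Before the first scale is reached, $N$ alternates between two and four. At that scale the curve (2.1) begins to fold. Between the two scales, (2.7) gives $N\simeq8K/\pi$. The number of primary orbits is thus already of order $1/\sigma$ when $\gamma$ is of order one, and its coefficient diverges logarithmically as $\gamma\to1$.

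## 8. Conclusions

We have determined the interference that was left open in [1]. The first singularity changes the energy by an amount of order $\epsilon$. This changes the travel time to the second singularity, and the resulting phase shift is measured by $K$. Iterating this effect produces the coefficients (2.6).

The interference prevents the lobe area from vanishing at the zeros of the first-order term, and it opens a window with four primary orbits at each zero. Near $k=1$, the same effect accounts for the growth of the number of primary orbits.

The theorems give leading terms, and we have not estimated the rate at which the $o(1)$ errors decay. The counting law is proved for $\gamma\le\gamma_0<1$. The limit $k\to0$ and orbits that leave the strip $0<u<\pi$ are not covered.

## Appendix A. Solution of the variational equation

Put $Q=(1+\xi^2)(1+\eta^2)$, which also equals $(1-q)^2+(\eta+\xi)^2$ and $(1+q)^2+(\eta-\xi)^2$. From (3.2),

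$$
\sin u_0=\frac{2(1-q)(\eta+\xi)}Q,\qquad
\sin v_0=\frac{2(1+q)(\eta-\xi)}Q,
$$

$$
\cos u_0=1-\frac{2(1-q)^2}Q,\qquad
k\sin v_0+\sin u_0=\frac{4\omega_0\eta}{1+\eta^2}.
$$

Formula (3.4) can be written as $h\Xi=-\nu ht\,\Gamma_0'+\Upsilon$, where

$$
\Upsilon=-\frac2{\eta(1+\xi^2)}\binom11+\alpha\binom{\eta-\xi}{\omega_0(\eta+\xi)},\qquad
\alpha=-\frac{(1+\omega_0)^3}{2\omega_0(1+k)} .
$$

Using $1+q=2/(1+\omega_0)$ and $1-q=\omega_0(1+q)$, we obtain

$$
dH(\Upsilon)=-4\alpha k(1+q)+\frac{8\omega_0+2\alpha k(1+k)(1+q)^3}Q=h,
$$

$$
\Upsilon_v'+\Upsilon_u\cos u_0=-\frac{2(\eta+\xi)}Q\Big[1+\omega_0+\omega_0\alpha(1-q)^2\Big]=\nu h\,v_0' .
$$

The second identity is the first component of $\Xi'=A\Xi$. The other component follows by differentiating $dH(\Xi)=1$.

## Appendix B. Proof of Lemma 1

For $|I|<r^2$, consider series $p_0+\sum_{n\ge1}(p_n\eta^n+p_{-n}\xi^n)$, multiplied with the rule $\xi\eta=I$. With the norm $\sum|p_n|r^{|n|}$ they form a Banach algebra, and the product is holomorphic in $I$. Let $[\,\cdot\,]_n$ denote the coefficient of $\eta^n$. Equation (3.1) for the ansatz (3.7) becomes

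$$
f_n=\frac1{s_n}\big[\sin(g(\eta)+g(\xi))\big]_n,\qquad
g_n=\frac k{s_n}\big[\sin(f(\eta)-f(\xi))\big]_n\qquad(n\text{ odd}).
$$

By (3.6), multiplication by $1/s_n$ is compact, and it converges in operator norm as $\sigma\to0$. The same holds for its $\omega$-derivative. At $\sigma=0$ and $I=q$, a solution is $f=g=f_0:=2\arctan$ with $\omega=\omega_0$. The linearization in $(f,g,\omega)$, including the normalization, is Fredholm of index zero. We show that it is injective for $k\in[k_0,1]$.

If $k=1$, then $I=0$. The linearized equations for $n=1$ give $\dot\omega=0$ and $\dot f_1=\dot g_1$. The normalization makes both coefficients zero, and the others vanish by recursion.

If $k<1$, first omit the normalization. A kernel element gives the variational solution

$$
\big(\dot f(\eta)-\dot f(\xi),\ -\dot g(\eta)-\dot g(\xi)\big)+\frac{\dot\omega}{\omega_0}(t-T)\,\Gamma_0' .
$$

This correspondence is injective, since the first term has an imaginary period and the second does not. The $v$-component of the solution vanishes at $t=T$. So the kernel has dimension at most one. By Appendix A, it contains the element

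$$
\dot f(p)=pf_0'(p)+2q\alpha p,\qquad\dot g(p)=pf_0'(p)-2q\omega_0\alpha p,\qquad\dot\omega=-2q\nu h\omega_0,
$$

whose variational solution is $2qh\Xi$ plus a multiple of $\Gamma_0'$. For this element, $\omega_0\dot f_1+\dot g_1=2(1+\omega_0)\neq0$. The normalization therefore removes it.

The implicit function theorem and the compactness of $[k_0,1]$ now give the family. Carry out the construction first with a slightly larger $r$. Then (3.6) shows that the solution for $\sigma=0$ has a residual $O(\sigma^2)$ in the equation for $\sigma>0$. This gives the stated estimate.

Finally, $h\Xi$ is the $I$-derivative of the ansatz (3.7) for the choice

$$
\partial_If(p)=\alpha p,\qquad\partial_Ig(p)=-\omega_0\alpha p,\qquad\partial_I\omega=-\nu h\omega_0 .
$$

This choice respects the normalization. Uniqueness gives (3.8) for $k<1$, and continuity gives it for $k=1$. ∎

## Appendix C. Proof of Lemma 3

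Let $2\lambda_j$ be the coefficient of $\mu_j$ in the hypothesis. Then $\lambda_{j+1}-\lambda_j=O(\lambda_j^2)$, and $\sum\lambda_j^2$ is bounded. The quantity $n_j=(1+\lambda_j)\mu_j+\mu_{j-1}$ satisfies

$$
n_{j+1}\le(1+\lambda_j+C\lambda_j^2)\,n_j+C\sigma\phi_j .
$$

The amplification from $\tau_i$ to $\tau_j$ is therefore at most a constant times

$$
\exp\int_{\tau_i}^{\tau_j}\frac{d\tau}{|\tau|}
=\frac{|\tau_i|-\operatorname{Re}\tau_i}{|\tau_j|-\operatorname{Re}\tau_j}
=\frac{|\tau_j|+\operatorname{Re}\tau_j}{|\tau_i|+\operatorname{Re}\tau_i}.
$$

In the first region of the lemma, $|\tau|-\operatorname{Re}\tau$ is comparable to $|\tau|$, and we use the first quotient. In the second region, $|\tau|+\operatorname{Re}\tau$ is comparable to $|\tau|$, and we use the second. ∎
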